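\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\adj}{adj}

\title{A Short Proof That Mixtures of Mallows Models\\ Can Be Learned Efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Moitra proved that the parameters of a mixture of any constant number of Mallows models can be learned in polynomial time, even when the scaling parameters are unknown and unequal. We give a short, self-contained proof of their theorem. It rests on one construction: from the adjugate of a constant-size matrix we obtain a test function that keeps any prescribed component and cancels all of the others exactly. Polynomial identifiability follows by applying this construction twice, and the centers are found by sorting the elements by weighted average position. The proof needs no determinant formula, no case analysis on the scaling parameters, and no peeling of components. It also lowers the number of elements required for $k$ components from $10k^2$ to $12k-6$.
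\end{abstract}

\section{Introduction}

\subsection{Background}

The Mallows model \cite{Mallows} describes a population whose members hold noisy copies of one ranking of $n$ elements. The model $M(\phi,\pi)$ with center $\pi$ and scaling parameter $\phi\in[0,1]$ gives a permutation $\sigma$ probability proportional to $\phi^{d(\sigma,\pi)}$, where $d$ is the Kendall tau distance. A population made of several groups is described by a mixture of such models, and the learning problem is to recover the parameters of every group from unlabeled samples.

Braverman and Mossel \cite{BM} treated a single model, and Awasthi, Blum, Sheffet and Vijayaraghavan \cite{ABSV} treated mixtures of two. Liu and Moitra \cite{LM} solved the problem for any constant number of components. Their proof starts from Zagier's formula \cite{Zagier} for the determinant of the matrix $(\phi^{d(\sigma,\pi)})_{\sigma,\pi}$. They deduce that a few models with a common scaling parameter are robustly linearly independent, and extend this first to nearly equal parameters and then to arbitrary ones. Their algorithm removes the components with very small scaling parameter, retraces the identifiability argument with guessed parameters to find some component, subtracts it, and repeats. We know of no other proof of the general theorem.

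\subsection{Our Results and Techniques}

We give a simpler proof of the main theorem of \cite{LM}. As there, the algorithm is given $k$ and the lower bounds in the hypothesis.

\begin{theorem}\label{thm:main}
Fix $k$, and let $M=\sum_{i=1}^k w_iM(\phi_i,\pi_i)$ be a mixture on $n\ge 12k-6$ elements with all $w_i\ge\alpha$. Suppose that each component is at total variation distance at least $\mu$ from every other component and from the uniform distribution. Then using
$$\mathrm{poly}\Big(n,\frac1\alpha,\frac1\mu,\frac1\theta,\log\frac1\delta\Big)$$
time and samples from $M$, one can with probability at least $1-\delta$ recover every $\pi_i$ exactly, together with $w_i$ and $\phi_i$ up to additive error $\theta$.
\end{theorem}

Theorem 1.1 of \cite{LM} is this statement for $n\ge10k^2$, and $10k^2\ge12k-6$ for every $k$.

Like Liu and Moitra, we look at samples in which a few small blocks of elements appear consecutively. Under $M(\phi,\pi)$, the order $\tau$ inside the blocks has probability proportional to $\phi^{d(\tau,\pi)}$. These numbers form a column of a constant-size matrix $A(\phi)$. If all components had the same $\phi$, a row of $A(\phi)^{-1}$ would separate one of them from the rest. The difficulty is that each component needs the inverse at its own value of $\phi$, and we do not see which component produced a sample.

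Our idea is to \emph{let the sample supply its own value of $\phi$}. The identity
$$\adj A(z)\cdot A(z)=\det A(z)\cdot I$$
holds for all $z$ at once, and the entries of the adjugate are polynomials in $z$. So we only need a way to multiply each component by powers of its own scaling parameter. Asking that $t$ additional adjacent pairs appear reversed multiplies a probability by exactly $\phi^t$, as long as the center has these pairs in order. A component whose center reverses one of the pairs can instead be cancelled directly using that pair. A maximal matching decides which pairs serve which purpose.

The outcome is Lemma~\ref{lem:isolate}, which isolates any prescribed component exactly. It does not matter whether the scaling parameters are equal, close, far apart or zero. Since we can isolate every component, and not just some component, nothing has to be subtracted from the mixture. The algorithm does not even need to know the construction: a test function has a constant number of coefficients, so we can enumerate them.

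Several ingredients come from \cite{LM}, and we reprove them in the form we need. These are the block events and their basic properties (Fact~\ref{fact:factor} and Lemma~\ref{lem:likely}), the choice of blocks from adjacent pairs on which two centers disagree, and the use of one pair to cancel one component. We also follow their plan of ordering the elements outside the blocks, guessing the rest, and testing candidate mixtures on local statistics. The new ingredient is the exact test function built from the adjugate and the matching.

\subsection*{Further Related Work}

Mao and Wu \cite{MW} obtained a sample complexity logarithmic in $n$ when the components share a known scaling parameter; their proof also builds on Zagier's theorem. De, O'Donnell and Servedio \cite{DOS} studied mixtures of rankings under other noise models, again with a common noise parameter. In place of Zagier's formula we use an elementary eigenvalue bound (Lemma~\ref{lem:det}). The embedding behind it is the one used to study the Mallows kernel by Jiao and Vert \cite{JV} and by Mania, Ramdas, Wainwright, Jordan and Recht \cite{MRWJR}. Our use of pairs to evaluate polynomials is analogous to the classical use of repeated coin tosses to identify mixtures of binomial distributions \cite{Teicher}.

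\section{Preliminaries}

\subsection{Basic Notation}

We write $\sigma(x)$ for the position of the element $x\in[n]$ in the permutation $\sigma$, and $d(\sigma,\pi)$ for the number of pairs of elements that $\sigma$ and $\pi$ order differently. With the convention $0^0=1$, the model $M(\phi,\pi)$ gives $\sigma$ probability $\phi^{d(\sigma,\pi)}/Z(\phi)$, where
$$Z(\phi)=\sum_\sigma\phi^{d(\sigma,\pi)}=\prod_{i=1}^n(1+\phi+\cdots+\phi^{i-1}).$$
The product formula comes from inserting the elements in the order $\pi$: the $i$ possible places for the $i$th element create $0,1,\dots,i-1$ disagreements. The same process samples from the model efficiently \cite{DPR}.

Throughout, $k$ is fixed, $n\ge12k-6$, and $O_k(\cdot)$ hides factors that depend only on $k$. We may assume $\theta\le1$.

\subsection{Blocks and Test Functions}

\begin{definition}
A \emph{layout} $\cB$ is a collection of disjoint nonempty subsets of $[n]$, called \emph{blocks}. Its \emph{size} is the total number of elements in its blocks, and all other elements are \emph{free}. A \emph{pattern} $\tau$ on $\cB$ is an ordering of each block. We let $\cE_\tau$ be the set of permutations in which each block occupies consecutive positions and is ordered according to $\tau$. The blocks may appear anywhere.
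\end{definition}

Every permutation $\pi$ induces a pattern $\pi|_\cB$, whether or not the blocks are consecutive in $\pi$. For two patterns, $d(\tau,\tau')$ counts the pairs inside a common block that they order differently. We abbreviate $d(\tau,\pi|_\cB)$ to $d(\tau,\pi)$. The empty layout has exactly one pattern.

\begin{definition}
A \emph{test function} on $\cB$ is a function $f=\sum_\tau c_\tau\one_{\cE_\tau}$ on permutations, where $\tau$ ranges over the patterns on $\cB$ and the $c_\tau$ are real. We set $\|f\|=\sum_\tau|c_\tau|$.
\end{definition}

\section{Basic Facts}

This section records three properties of a single Mallows model and a bound on a determinant.

\subsection{How Likely is a Pattern?}

\begin{fact}\label{fact:factor}
Let $P=M(\phi,\pi)$, let $\tau$ be a pattern on $\cB$, and let $g(\sigma)$ depend only on the positions of the free elements. Then
$$\E_P[g\one_{\cE_\tau}]=\phi^{d(\tau,\pi)}\,\E_P[g\one_{\cE_{\pi|_\cB}}].$$
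\end{fact}
\begin{proof}
Reordering each block in place is a bijection from $\cE_{\pi|_\cB}$ to $\cE_\tau$. It preserves $g$ and only affects pairs inside a block, so it adds exactly $d(\tau,\pi)$ to the distance from $\pi$.
\end{proof}

\begin{lemma}\label{lem:likely}
Let $P=M(\phi,\pi)$, and let $\cB$ be a layout of size $\ell$ in which each block is consecutive in $\pi$. Then $P(\cE_{\pi|_\cB})\ge n^{-\ell}$.
\end{lemma}
\begin{proof}
Start from any $\sigma$ and process the blocks one at a time. In $\pi$, all elements of a block $S$ compare in the same way with any given element outside $S$. So the number of disagreements between $x\in S$ and the elements outside $S$ depends only on which gap among those elements contains $x$. Choose the $x$ for which this number is smallest, and move all of $S$ into its gap, ordered as in $\pi$. This does not increase the distance from $\pi$. It does not split an earlier block either, because the gap already contained $x$.

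We end with a permutation in $\cE_{\pi|_\cB}$ that is at least as likely as $\sigma$. The free elements keep their relative order, so $\sigma$ is determined by the result and the original positions of the other $\ell$ elements. Thus the map is at most $n^\ell$-to-one, and $1\le n^\ell P(\cE_{\pi|_\cB})$.
\end{proof}

\subsection{A Total Variation Distance Bound}

Estimates of the following kind also appear in \cite{ABSV,LM}.

\begin{lemma}\label{lem:lip}
For all $\phi,\phi'\in[0,1]$ we have $\|M(\phi,\pi)-M(\phi',\pi)\|_1\le n^2|\phi-\phi'|$.
\end{lemma}
\begin{proof}
The derivative of $1+\phi+\cdots+\phi^{i-1}$ is at most $i-1$ times its value. Hence by the quotient rule,
$$\sum_\sigma\Big|\frac{\partial}{\partial\phi}\frac{\phi^{d(\sigma,\pi)}}{Z(\phi)}\Big|\le\frac{2Z'(\phi)}{Z(\phi)}\le2\sum_{i=1}^n(i-1)\le n^2.$$
Now integrate between $\phi$ and $\phi'$.
\end{proof}

\subsection{A Determinant Bound}

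\begin{lemma}\label{lem:det}
Consider a layout with $N$ patterns, in which $D$ pairs of elements share a block. Let $A(z)$ be the $N\times N$ matrix with entries $z^{d(\tau,\tau')}$. Then $\det A(\phi)\ge(1-\phi)^{DN}$ for $0\le\phi<1$.
\end{lemma}
\begin{proof}
Recording the order of each of the $D$ pairs embeds the patterns in $\{0,1\}^D$ and turns $d$ into Hamming distance. So $A(\phi)$ is a principal submatrix of the symmetric matrix $\left(\begin{smallmatrix}1&\phi\\ \phi&1\end{smallmatrix}\right)^{\otimes D}$, whose least eigenvalue is $(1-\phi)^D$. Every eigenvalue of $A(\phi)$ is therefore at least $(1-\phi)^D$.
\end{proof}

\section{Identifiability}

In this section we construct the test function, and use it to show that the probabilities of small patterns determine the parameters of a mixture.

\subsection{Isolating a Component}

\begin{definition}
The models $M(\phi,\pi)$ and $M(\phi',\pi')$ are \emph{$\epsilon$-separated} if $\pi\ne\pi'$ or $|\phi-\phi'|\ge\epsilon$.
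\end{definition}

The next lemma is the heart of the proof. The models being cancelled need not be separated from one another.

\begin{lemma}\label{lem:isolate}
There is a constant $C=C(k)\ge1$ for which the following holds, with $\Lambda(\epsilon)=(n/\epsilon)^C$. Let $P_j=M(\phi_j,\pi_j)$ for $0\le j\le r$, where $r\le 2k-1$. Suppose that $\phi_0\le1-\epsilon$ for some $\epsilon>0$, and that each of $P_1,\dots,P_r$ is $\epsilon$-separated from $P_0$. Then there are a layout $\cB$ of size at most $8k$ and a test function $f$ on $\cB$ with $\|f\|\le\Lambda(\epsilon)$ such that
$$\E_{P_0}[fg]=\E_{P_0}\big[g\mid\cE_{\pi_0|_\cB}\big]\qquad\text{and}\qquad\E_{P_j}[fg]=0\quad(1\le j\le r)$$
for every $g$ that depends only on the positions of the free elements.
\end{lemma}

\begin{proof}
Rename the elements so that $\pi_0$ is the identity. We will find a layout $\cB$ of size at most $4r$ whose blocks are intervals, and coefficients $c_\omega=O_k(1)$ indexed by its patterns, such that the sums $F_j=\sum_\omega c_\omega\phi_j^{d(\omega,\pi_j)}$ satisfy
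\begin{equation}\label{eq:goal}
|F_0|\ge\epsilon^{O_k(1)}\qquad\text{and}\qquad F_1=\cdots=F_r=0.
\end{equation}
This suffices. By Fact~\ref{fact:factor}, the function $f=\sum_\omega c_\omega\one_{\cE_\omega}\big/\big(F_0\,P_0(\cE_{\pi_0|_\cB})\big)$ has the required expectations, and by Lemma~\ref{lem:likely} it has $\|f\|\le O_k(n^{8k})\,\epsilon^{-O_k(1)}\le\Lambda(\epsilon)$ for large enough $C$.

\medskip\noindent\emph{The layout.}
For each $j$ with $\pi_j\ne\pi_0$, choose a pair $\{u,u+1\}$ that $\pi_j$ reverses. Merging overlapping pairs gives a layout of size at most $2r$ whose blocks are intervals, which we call the \emph{core}. Let $\tau_j$ be the pattern that $\pi_j$ induces on the core. Then $\tau_j=\tau_0$ only if $\pi_j=\pi_0$. We have $n\ge6r$, and at most $2r$ of the pairs $\{1,2\},\{3,4\},\dots,\{6r-1,6r\}$ meet the core. Choose $r$ that do not, call them \emph{spare pairs}, and add them to the core as new blocks to form $\cB$.

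Take a maximal matching between the indices $1,\dots,r$ and the spare pairs, where $j$ may be matched to any pair that $\pi_j$ reverses. Equally many indices and pairs are left unmatched, say $s$. Renumber both so that the unmatched ones are $1,\dots,s$, and so that index $j$ is matched to pair $j$ for $j>s$. By maximality,
\begin{equation}\label{eq:agree}
\text{none of $\pi_0,\dots,\pi_s$ reverses any of the spare pairs $1,\dots,s$.}
\end{equation}

\medskip\noindent\emph{The polynomials.}
Let $A(z)$ be the matrix of Lemma~\ref{lem:det} for the core, and let $q(z)$ be the product of $z-\phi_j$ over all $j\ge1$ with $\pi_j=\pi_0$. For each pattern $\tau$ on the core, define
$$p_\tau(z)=\sum_{t=0}^sp_{\tau,t}\,z^t\quad\text{as the remainder of}\quad q(z)\,\big(\adj A(z)\big)_{\tau_0,\tau}\quad\text{modulo}\quad\prod_{j=0}^s(z-\phi_j).$$
The dividend and the monic divisor have degrees and coefficients $O_k(1)$, so long division gives $p_{\tau,t}=O_k(1)$. Taking the remainder does not change the values at $\phi_0,\dots,\phi_s$. So for $0\le j\le s$, the identity $\adj A\cdot A=\det A\cdot I$ gives
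\begin{equation}\label{eq:adj}
\sum_\tau p_\tau(\phi_j)\,\phi_j^{d(\tau,\tau_j)}=q(\phi_j)\cdot\det A(\phi_j)\cdot\one[\tau_j=\tau_0].
\end{equation}
For $j\ge1$ the right side is zero, because either $\tau_j\ne\tau_0$ or $q(\phi_j)=0$. For $j=0$ its absolute value is at least $\epsilon^r\epsilon^{DN}$, by separation and Lemma~\ref{lem:det}, and here $DN=O_k(1)$.

\medskip\noindent\emph{The coefficients.}
Given a pattern $\tau$ on the core, an integer $0\le t\le s$ and a set $V\subseteq\{s+1,\dots,r\}$, let $\omega$ be the pattern on $\cB$ that extends $\tau$ and reverses exactly the spare pairs in $\{1,\dots,t\}\cup V$. Set
$$c_\omega=p_{\tau,t}\prod_{a\in V}(-\phi_a),$$
and give all other patterns the coefficient zero. Distances add over blocks, so summing over $V$ yields
$$F_j=\Big(\sum_{\tau,t}p_{\tau,t}\,\phi_j^{e_{j,t}}\,\phi_j^{d(\tau,\tau_j)}\Big)\prod_{a=s+1}^rb_{j,a},
\qquad
b_{j,a}=\begin{cases}\phi_j-\phi_a&\text{if $\pi_j$ reverses pair $a$,}\\ 1-\phi_j\phi_a&\text{otherwise,}\end{cases}$$
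where $e_{j,t}$ is the number of spare pairs among $1,\dots,s$ on which $\omega$ and $\pi_j$ disagree.

If $j>s$, then $b_{j,j}=0$ and so $F_j=0$. If $j\le s$, then $e_{j,t}=t$ by \eqref{eq:agree}, and the sum in parentheses is the left side of \eqref{eq:adj}. Thus $F_j=0$ for $1\le j\le s$ as well. Finally $b_{0,a}=1-\phi_0\phi_a\ge\epsilon$, so $|F_0|\ge\epsilon^{2r+DN}$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Polynomial Identifiability}

\begin{definition}
A mixture $M=\sum_{i=1}^kw_iM_i$ with $M_i=M(\phi_i,\pi_i)$ is \emph{$(\epsilon,\alpha)$-regular} if its components are pairwise $\epsilon$-separated, and $\phi_i\le1-\epsilon$ and $w_i\ge\alpha$ for all $i$.
\end{definition}

For distributions $P$ and $Q$ on permutations, let $\Delta(P,Q)$ be the maximum of $|P(\cE_\tau)-Q(\cE_\tau)|$ over all patterns on all layouts of size at most $8k$. Then $\Delta$ satisfies the triangle inequality and $\Delta(P,Q)\le\|P-Q\|_1$. Any test function on such a layout has $|\E_Pf-\E_Qf|\le\|f\|\,\Delta(P,Q)$.

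\begin{lemma}\label{lem:ident}
Let $M$ be $(\epsilon,\alpha)$-regular, and set
$$\rho=\frac{\theta}{2n^2\Lambda(\epsilon)},\qquad\eta=\frac{\alpha\theta}{2\Lambda(\rho)}.$$
Let $M'=\sum_{i=1}^kw_i'M(\phi_i',\pi_i')$ be any mixture with $\Delta(M,M')\le\eta$. Then after renumbering its components, $\pi_i'=\pi_i$, $|\phi_i'-\phi_i|\le\theta$ and $|w_i'-w_i|\le\theta$ for all $i$.
\end{lemma}
\begin{proof}
Note that $\rho\le\min(\theta,\epsilon/2)$. Suppose that some $M_i$ is $\rho$-separated from every component of $M'$. Apply Lemma~\ref{lem:isolate}, with $\rho$ in place of $\epsilon$ and with $g=1$, to isolate $M_i$ from the other $2k-1$ components of the two mixtures. We get the contradiction
$$\alpha\le w_i=\E_Mf-\E_{M'}f\le\Lambda(\rho)\,\eta\le\alpha/2.$$
So for each $i$, some component of $M'$ has center $\pi_i$ and a scaling parameter at distance less than $\rho$ from $\phi_i$. Since $2\rho\le\epsilon$, no component of $M'$ serves two values of $i$. We can therefore renumber so that $\pi_i'=\pi_i$ and $|\phi_i'-\phi_i|<\rho$ for all $i$.

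For the weights, let $M''=\sum_jw_j'M_j$. Lemma~\ref{lem:lip} gives $\Delta(M',M'')\le n^2\rho$. Apply Lemma~\ref{lem:isolate} again, now with $\epsilon$, to isolate $M_i$ from the other components of $M$. The resulting $f$ gives
\[
|w_i-w_i'|=|\E_Mf-\E_{M''}f|\le\Lambda(\epsilon)(\eta+n^2\rho)\le\theta.\qedhere
\]
\end{proof}

\section{The General Algorithm}

The algorithm has two steps. It first produces a list of permutations that contains all of the centers. It then chooses the mixture with centers on this list that best fits the observed frequencies of small patterns.

\subsection{Finding the Centers}

The center of a single Mallows model can be estimated by sorting the elements by average position \cite{BM}. We do the same after weighting the samples by a test function.

\begin{lemma}\label{lem:list}
Given $\mathrm{poly}(n,1/\epsilon,1/\alpha,\log(1/\delta))$ time and samples from an $(\epsilon,\alpha)$-regular mixture $M$, one can compute a list of $\mathrm{poly}(n,1/\epsilon,1/\alpha)$ permutations that contains $\pi_1,\dots,\pi_k$ with probability at least $1-\delta/2$.
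\end{lemma}
\begin{proof}
Let $K=8n/(\alpha\epsilon)$ and $H=K\Lambda(\epsilon)$. For every layout of size at most $8k$, and every test function $h$ on it with integer coefficients and $\|h\|\le H$, do the following:
\begin{enumerate}
\item[(1)] Sort the free elements $x$ in increasing order of the sample average of $h(\sigma)\sigma(x)$, breaking ties arbitrarily.
\item[(2)] Insert the remaining elements in all possible ways, and add the results to the list.
\end{enumerate}
There are $O_k(n^{8k})$ layouts, at most $(2H+1)^{(8k)!}$ choices of $h$ for each, and at most $n^{8k}$ ways to insert. So the list has polynomial size.

Fix $i$, and take $\cB$ and $f$ from Lemma~\ref{lem:isolate} so as to isolate $M_i$ from the other components. Write $\cE=\cE_{\pi_i|_\cB}$, and let $x$ and $y$ be free elements with $x$ before $y$ in $\pi_i$. Pair each $\sigma\in\cE$ that has $x$ before $y$ with the permutation $\sigma'\in\cE$ obtained by exchanging $x$ and $y$. The exchange adds one disagreement with $\pi_i$ for $\{x,y\}$, and either zero or two for each element lying between $x$ and $y$ in $\sigma$. Hence $M_i(\sigma')\le(1-\epsilon)M_i(\sigma)$, and
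$$\big(\sigma(y)-\sigma(x)\big)\big(M_i(\sigma)-M_i(\sigma')\big)\ge\epsilon M_i(\sigma)\ge\frac\epsilon2\big(M_i(\sigma)+M_i(\sigma')\big).$$
Summing over the pairs and using Lemma~\ref{lem:isolate}, we obtain
$$\E_M\big[f\cdot(\sigma(y)-\sigma(x))\big]=w_i\,\E_{M_i}\big[\sigma(y)-\sigma(x)\mid\cE\big]\ge\frac{\alpha\epsilon}2.$$

Round the coefficients of $Kf$ toward zero to get one of the functions $h$ tried by the algorithm. The events $\cE_\tau$ on $\cB$ are disjoint, so $|h-Kf|\le1$ everywhere. Therefore
$$\E_M[h\cdot\sigma(y)]-\E_M[h\cdot\sigma(x)]\ge\frac{K\alpha\epsilon}2-n=3n.$$
If every sample average for this $h$ is within $n$ of its mean, then step (1) orders the free elements as $\pi_i$ does, and step (2) produces $\pi_i$. Over all $i$ this involves at most $kn$ averages, each of a variable bounded by $nH$ in absolute value. By Hoeffding's inequality and a union bound, $O(H^2\log(kn/\delta))$ samples suffice.
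\end{proof}

\subsection{Choosing a Mixture}

What remains is a standard minimum distance estimate (see e.g.\ \cite{DL}).

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\epsilon=\mu/n^2$. The uniform distribution equals $M(1,\pi_i)$ for every $i$, so the hypotheses and Lemma~\ref{lem:lip} imply that $M$ is $(\epsilon,\alpha)$-regular. Take $\eta$ from Lemma~\ref{lem:ident} and let $G=\lceil5(n^2+2k)/\eta\rceil$. Both $1/\eta$ and $G$ are polynomial in $n$, $1/\alpha$, $1/\mu$ and $1/\theta$.

Compute the list of Lemma~\ref{lem:list}. A \emph{candidate} is a mixture of $k$ Mallows models whose centers are on the list and whose weights and scaling parameters are multiples of $1/G$. There are polynomially many candidates. Draw $m$ fresh samples from $M$ and generate $m$ samples from each candidate $M'$, and call the empirical distributions $\widehat M$ and $\widehat{M'}$. Output the candidate that minimizes $\Delta(\widehat M,\widehat{M'})$.

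The distance $\Delta$ involves only $O_k(n^{8k})$ events. So by Hoeffding's inequality and a union bound, a polynomial $m$ ensures that with probability at least $1-\delta/2$, every empirical distribution is within $\eta/5$ of its source in $\Delta$. For the same reason the minimization takes polynomial time.

With probability at least $1-\delta$, these estimates hold and the list contains every center. In that case, round each $\phi_i$ and each of $w_1,\dots,w_{k-1}$ down to a multiple of $1/G$, and give the remaining weight to the last component. This produces a candidate $M^*$, and Lemma~\ref{lem:lip} gives $\Delta(M,M^*)\le(n^2+2k)/G\le\eta/5$. The output $M'$ then satisfies
$$\Delta(M,M')\le\Delta(\widehat M,\widehat{M'})+\frac{2\eta}5\le\Delta(\widehat M,\widehat{M^*})+\frac{2\eta}5\le\Delta(M,M^*)+\frac{4\eta}5\le\eta.$$
By Lemma~\ref{lem:ident}, it has the correct centers, and its weights and scaling parameters are within $\theta$ of the true ones.
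\end{proof}

\end{document}
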